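\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath, mathptmx}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\OI}{OI}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\title[Equivariant Hilbert Series and their Denominators]{A Short Proof of Nagel's Theorem on Equivariant Hilbert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

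\begin{abstract}
Nagel proved that a finitely generated graded $\OI$- or $\FI$-module over a noetherian polynomial algebra has a rational equivariant Hilbert series whose denominator factors in a special way. A short proof of the full theorem is given. A monomial is read as a word with one letter for each column of variables. By Higman's lemma, a cyclic module has a basis indexed by words that avoid a finite set. Sorting these words by their first letter gives a triangular recursion, from which rationality and the denominator are read off together. Neither regular languages nor the noetherianity of $\OI$-modules is needed.
\end{abstract}

\maketitle


\section{Introduction}

Many families of modules have one member $\M_n$ over each polynomial ring
\[
\Pb_n = K[x_{i,j} \; : \; 1 \le i \le c, \ 1 \le j \le n]
\]
and are compatible with the insertion of new columns of variables. The coordinate rings of the varieties of $c \times n$ matrices of bounded rank are an example. Building on \cite{CEF, SS}, Nagel and R\"omer \cite{NR2} formalized such families as $\OI$- and $\FI$-modules over a polynomial algebra $\Pb$. If $K$ is a field and $\M$ is graded and finitely generated, then the Hilbert series of all the modules $\M_n$ are recorded by the \emph{equivariant Hilbert series}
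\[
H_{\M}(s,t) = \sum_{n \ge 0, \, j \in \Z} \dim_K [\M_n]_j \, s^n t^j .
\]
The purpose of this note is to give a short proof of the main result of \cite{N}. We state it in its precise form (see \cite[Theorem 1.1, Theorem 5.9 and Corollary 5.12]{N}).

\begin{thm}[Nagel]
\label{thm:main}
Let $\M$ be a finitely generated graded $\OI$- or $\FI$-module over $\Pb$ that vanishes in negative degrees. Then
\[
H_{\M}(s,t) = \frac{g(s,t)}{(1-t)^a \cdot \prod_{j=1}^b [(1-t)^{c_j} - s \cdot f_j(t)]}
\]
for some $a, b, c_j \in \N_0$ with $c_j \le c$, some $g \in \Z[s,t]$, and polynomials $f_j \in \Z[t]$ with $f_j(0) = 1$ and $f_j(1) > 0$.
\end{thm}

The shape of the denominator is the substantial part of this result, and the asymptotic statements in \cite{N} depend on it. Our proof explains the shape in terms of the polynomial ring $R = K[x_1,\ldots,x_c]$ in a single column of variables.

\begin{thm}
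\label{thm:refined}
In Theorem \ref{thm:main} one can arrange that each $f_j(t)/(1-t)^{c_j}$ is the Hilbert series of $R/J_j$ for a proper monomial ideal $J_j$ of $R$.
\end{thm}

This description is not stated in \cite{N}, although it can be extracted from \cite[Remark 4.9]{N}. It is optimal (see Corollary \ref{cor:factors}).

For quotients of $\Pb$, Theorem \ref{thm:main} goes back to Nagel and R\"omer \cite{NR}, apart from the condition $f_j(0) = 1$. Krone, Leykin and Snowden \cite{KLS} reproved rationality in that case using regular languages, without working out the denominator. The only proof for modules that we know of is the one in \cite{N}. It encodes monomials by a regular language, establishes a width-wise decomposition of colon modules \cite[Proposition 4.1]{N}, runs a double induction involving a numerical size of monomial submodules, and concludes with Gr\"obner bases of $\OI$-modules.

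The proof below has two steps. We take an entire column of a monomial as one letter, and we count the words that avoid a finite set of words by looking at their first letter. Reading that letter either simplifies the counting problem or leaves it unchanged. The letters that leave it unchanged are the monomials outside a monomial ideal $J$ of $R$, so they contribute a factor $1 - s H_{R/J}(t)$ to the denominator. In the second step, linear algebra shows that the Hilbert series of a cyclic module is such a count. We quote only the lemmas of Dickson and Higman and Hilbert's theorem for quotients of $R$. No result of \cite{KLS, N, NR, NR2} is used.

The ingredients have precedents. Columns serve as letters in the noetherianity proofs based on Higman's lemma (see \cite{HS, NR2}), and our second step is a direct form of the passage to an initial module. Computing equivariant Hilbert series by counting words is the idea of \cite{KLS}. Removing a column and solving for the series when it reappears is the strategy of \cite{NR, N}. Bj\"orner and Sagan \cite[Section 6]{BS} enumerate the words containing one given word by greedy matching. Over a finite alphabet, triangular recursions underlie the ordered languages of Sam and Snowden \cite[Section 5]{SS}, who also encode increasing maps as words in two symbols. Our contribution is to carry out the count itself over the infinite alphabet of columns, for several forbidden words at once. This makes the decomposition theory of \cite{N} unnecessary.

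Section \ref{sec:prelim} contains the definitions. Words are counted in Section \ref{sec:words}. The two theorems are deduced in Section \ref{sec:modules}, along with some consequences. In Section \ref{sec:remarks} we compare the argument with the earlier ones.


\section{Graded Modules and their Hilbert Series}
\label{sec:prelim}

Fix a field $K$ and an integer $c \ge 1$, and write $[n] = \{1,\ldots,n\}$. The rings $R$ and $\Pb_n$ carry the standard grading, and $\Pb_0 = K$. An injection $\eps \colon [m] \to [n]$ induces a $K$-algebra homomorphism $\eps_* \colon \Pb_m \to \Pb_n$ with $\eps_*(x_{i,j}) = x_{i,\eps(j)}$. In \cite{N, NR2}, the resulting algebra $\Pb$ is denoted $(\mathbf{X}^{\OI,1})^{\otimes c}$ or $(\mathbf{X}^{\FI,1})^{\otimes c}$.

\begin{defn}[\cite{NR2}]
A \emph{graded $\OI$-module} $\M$ over $\Pb$ consists of graded $\Pb_n$-modules $\M_n$ for $n \ge 0$ and degree-preserving $K$-linear maps $\eps_* \colon \M_m \to \M_n$, one for each strictly increasing map $\eps \colon [m] \to [n]$, such that
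\[
\id_* = \id, \qquad (\eps \circ \pi)_* = \eps_* \circ \pi_*, \qquad \eps_*(p q) = \eps_*(p) \, \eps_*(q) \quad (p \in \Pb_m, \ q \in \M_m).
\]
Elements $q_i \in \M_{d_i}$ \emph{generate} $\M$ if each $\Pb_n$-module $\M_n$ is generated by the elements $\pi_*(q_i)$ with $\pi \colon [d_i] \to [n]$ strictly increasing. Allowing all injections gives the corresponding notions for \emph{$\FI$-modules}.
\end{defn}

Submodules and quotients are formed separately for each $n$, so $H_{\M}$ is additive on short exact sequences. Generators may always be replaced by their homogeneous components.

\begin{rem}
\label{rem:FI}
Every injection $[d] \to [n]$ is a permutation of $[d]$ followed by a strictly increasing map. Hence an $\FI$-module generated by $q_1,\ldots,q_k$ is generated as an $\OI$-module by the finitely many elements $\sigma_*(q_i)$, where $\sigma$ is a permutation of $[d_i]$.
\end{rem}

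We need the following case of Hilbert's theorem (see \cite[Section 4.1]{BH}). If $J$ is a proper homogeneous ideal of $R$, then
\begin{equation}
\label{eq:hilbert}
H_{R/J}(t) = \frac{f(t)}{(1-t)^D} \quad \text{with } 0 \le D \le c, \ f \in \Z[t], \ f(0) = 1, \ f(1) > 0 .
\end{equation}
Here $D$ is the dimension and $f(1)$ the multiplicity of $R/J$. If $J$ is a monomial ideal, then $H_{R/J}(t)$ counts the monomials outside $J$ by degree.

\begin{defn}
Let $\cR$ be the subring of $\Z[[s,t]]$ generated by $s$, $t$, $(1-t)^{-1}$ and the series $(1 - s H_{R/J}(t))^{-1}$, where $J$ runs through the monomial ideals of $R$.
\end{defn}

The last series equals $1$ if $J = R$. Otherwise it equals $(1-t)^D/[(1-t)^D - s f(t)]$ with $D$ and $f$ as in \eqref{eq:hilbert}. Taking common denominators shows that every element of $\cR$ has the form described in Theorems \ref{thm:main} and \ref{thm:refined}. Thus our task is to prove $H_{\M} \in \cR$.


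\section{Counting Words}
\label{sec:words}

Let $y$ be an additional variable, of degree zero. Our alphabet is the infinite set
\[
\Sigma = \{ p \, y^{\delta} \; : \; p \text{ a monomial of } R, \ \delta \in \{0,1\} \} .
\]
The letters with $\delta = 1$ are called \emph{marked}. A \emph{word} is a finite, possibly empty, sequence $w = (w_1,\ldots,w_n)$ of letters. It has length $\ell(w) = n$ and degree $\deg w = \sum_j \deg w_j$. We write $\Sigma^*$ for the set of words and $\Sigma^*_d$ for the set of words with exactly $d$ marked letters.

For words $u$ and $w$ of lengths $m$ and $n$, write $u \preceq w$ if there is a strictly increasing map $\eps \colon [m] \to [n]$ such that $u_j$ divides $w_{\eps(j)}$ for all $j \in [m]$. We call $\eps$ an \emph{embedding}. A word $w$ \emph{avoids} a set $W$ of words if there is no $u \in W$ with $u \preceq w$. For $d \in \Z$, set
\[
H_{d,W}(s,t) = \sum_{w \in \Sigma^*_d \text{ avoiding } W} s^{\ell(w)} t^{\deg w} \ \in \Z[[s,t]] .
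\]
This series is zero if $d < 0$ or if $W$ contains the empty word.

Suppose that all words in $W$ are non-empty. For a letter $z$, let $T(z)$ be the set of words in $W$ whose first letter divides $z$. For $T \subseteq W$, let $W_T$ be the set obtained from $W$ by removing the first letter from each word in $T$.

\begin{lem}
\label{lem:first letter}
A word $(z,w_1,\ldots,w_n)$ avoids $W$ if and only if $(w_1,\ldots,w_n)$ avoids $W_{T(z)}$.
\end{lem}

\begin{proof}
Put $w = (w_1,\ldots,w_n)$ and let $u = (u_1,\ldots,u_m) \in W$. If $u_1$ does not divide $z$, then no embedding of $u$ into $(z,w)$ uses the first position. Hence $u \preceq (z,w)$ if and only if $u \preceq w$.

If $u_1$ divides $z$, then $u \preceq (z,w)$ if and only if $(u_2,\ldots,u_m) \preceq w$. Indeed, an embedding of $u$ into $(z,w)$ places $u_2,\ldots,u_m$ in $w$. Conversely, an embedding of these letters into $w$ extends to $u$ by matching $u_1$ with $z$.
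\end{proof}

\begin{prop}
\label{prop:count}
For every $d \ge 0$ and every finite set $W$ of words, one has $H_{d,W} \in \cR$.
\end{prop}

\begin{proof}
We use induction on $d + \sum_{u \in W} \ell(u)$. We may assume that $W$ does not contain the empty word.

For $\delta \in \{0,1\}$ and $T \subseteq W$, let $h_{\delta,T}(t)$ be the sum of $t^{\deg p}$ over all monomials $p \in R$ with $T(p y^{\delta}) = T$. Sorting the non-empty words by their first letter, Lemma \ref{lem:first letter} gives
\begin{equation}
\label{eq:recursion}
H_{d,W} = \kappa + s \sum_{\delta \in \{0,1\}} \, \sum_{T \subseteq W} h_{\delta,T}(t) \, H_{d-\delta, W_T} .
\end{equation}
Here $\kappa$ accounts for the empty word, so $\kappa = 1$ if $d = 0$ and $\kappa = 0$ otherwise.

The coefficients are classical Hilbert series. Fix $\delta$ and $T$. For $u \in W$, the monomials $p \in R$ such that $u_1$ divides $p y^{\delta}$ are the monomials of a monomial ideal $I_u$, which is principal or zero. Thus $h_{\delta,T}$ counts the monomials that lie in $I = \bigcap_{u \in T} I_u$ but not in $I' = \sum_{u \in W \setminus T} I_u$, where $I = R$ if $T$ is empty. It follows that
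\[
h_{\delta,T} = H_{R/I'} - H_{R/(I+I')} ,
\]
which is in $\cR$ by \eqref{eq:hilbert}. In particular, $h_{0,\emptyset} = H_{R/J}$, where $J$ is generated by those first letters of words in $W$ that are unmarked.

Since $W_{\emptyset} = W$, Equation \eqref{eq:recursion} now reads
\begin{equation}
\label{eq:solved}
\bigl(1 - s H_{R/J}(t)\bigr) \, H_{d,W} = \kappa + s \sum_{(\delta,T) \ne (0,\emptyset)} h_{\delta,T}(t) \, H_{d-\delta, W_T} .
\end{equation}
In each summand on the right, either $d$ has dropped or some word has been shortened. Hence each $H_{d-\delta,W_T}$ occurring there is in $\cR$, either by induction or because $d - \delta < 0$. (This includes the initial case $d = 0$, $W = \emptyset$.) As $1 - s H_{R/J}(t)$ is a unit of $\cR$, we obtain $H_{d,W} \in \cR$.
\end{proof}


\section{From Words to Modules}
\label{sec:modules}

A partially ordered set $S$ is \emph{well-partially-ordered} if each subset $X$ contains a finite set $X_0$ such that every element of $X$ is greater than or equal to an element of $X_0$. By Dickson's lemma, the monomials in finitely many variables have this property with respect to divisibility, and hence so does $\Sigma$. Higman's lemma \cite[Theorem 4.3]{Hi} states that if $S$ is well-partially-ordered, then so is the set of finite sequences in $S$. Here $u$ is below $w$ if $u_j \le w_{\eps(j)}$ for all $j$ and some strictly increasing map $\eps$. Therefore $(\Sigma^*, \preceq)$ is well-partially-ordered.

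We identify a word $w$ of length $n$ with a monomial of $\Pb_n[y_1,\ldots,y_n]$ by substituting $x_{i,j}$ for $x_i$ and $y_j$ for $y$ in the letter $w_j$ and multiplying the results. The words of length $n$ in $\Sigma^*_d$ then become the monomials
\begin{equation}
\label{eq:word as monomial}
w = p \cdot y_{\pi(1)} \cdots y_{\pi(d)} ,
\end{equation}
where $p$ is a monomial of $\Pb_n$ and $\pi \colon [d] \to [n]$ is strictly increasing. Setting $\eps_*(y_j) = y_{\eps(j)}$, a strictly increasing map $\eps$ is an embedding of $u$ into $w$ precisely if $\eps_*(u)$ divides $w$.

\begin{prop}
\label{prop:cyclic}
Let $\M$ be a graded $\OI$-module generated by one homogeneous element $q \in \M_d$ of degree $e$. Then there is a finite set $W$ of words with $H_{\M} = t^e \, H_{d,W}$.
\end{prop}

\begin{proof}
For $w \in \Sigma^*_d$ as in \eqref{eq:word as monomial}, set $q_w = p \cdot \pi_*(q) \in \M_n$. Order the words of length $n$ lexicographically with respect to
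\[
x_{1,1} > \cdots > x_{c,1} > y_1 > \ \cdots \ > x_{1,n} > \cdots > x_{c,n} > y_n .
\]
Call $w \in \Sigma^*_d$ \emph{redundant} if $q_w$ lies in the $K$-span of the elements $q_v$, where $v \in \Sigma^*_d$ has the same length and degree as $w$ and is lexicographically smaller.

The finitely many $q_w$ with $\ell(w) = n$ and $\deg w = j$ span $[\M_n]_{e+j}$. Removing from a finite list of vectors those in the span of their predecessors leaves a basis of the span. Hence $\dim_K [\M_n]_{e+j}$ is the number of words in $\Sigma^*_d$ of length $n$ and degree $j$ that are not redundant.

We claim that if $u, w \in \Sigma^*_d$, $u \preceq w$ and $u$ is redundant, then $w$ is redundant. Put $m = \ell(u)$ and $n = \ell(w)$, and write $w = r \cdot \eps_*(u)$ with an embedding $\eps \colon [m] \to [n]$ and a monomial $r$. Both words have $d$ marked letters, so $r \in \Pb_n$. For each $v \in \Sigma^*_d$ of length $m$, the word $v' = r \cdot \eps_*(v)$ is in $\Sigma^*_d$, has length $n$, and satisfies
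\[
q_{v'} = r \cdot \eps_*(q_v) .
\]
The map $v \mapsto v'$ raises degrees by $\deg r$. It also preserves strict lexicographic inequalities, because $\eps_*$ preserves the order of the variables. Since $u' = w$, applying the $K$-linear map $r \cdot \eps_*$ to a relation that shows $u$ to be redundant gives such a relation for $w$. This proves the claim.

By Higman's lemma, there is a finite set $W$ of redundant words such that no redundant word avoids $W$. By the claim, every word in $\Sigma^*_d$ that is not redundant avoids $W$. Thus $H_{\M} = t^e H_{d,W}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:refined}]
By Remark \ref{rem:FI}, we may assume that $\M$ is an $\OI$-module. Choose homogeneous generators $q_1,\ldots,q_k$ of degrees $e_i \ge 0$, with $q_i \in \M_{d_i}$. Let $\M^{(i)}$ be the submodule generated by $q_1,\ldots,q_i$, so $\M^{(0)} = 0$ and $\M^{(k)} = \M$. The quotient $\M^{(i)}/\M^{(i-1)}$ is generated by the class of $q_i$. Hence Proposition \ref{prop:cyclic} provides finite sets $W^{(i)}$ with
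\[
H_{\M} = \sum_{i=1}^k H_{\M^{(i)}/\M^{(i-1)}} = \sum_{i=1}^k t^{e_i} H_{d_i, W^{(i)}} .
\]
This series is in $\cR$ by Proposition \ref{prop:count}, as required.
\end{proof}

The proof is now complete. We illustrate it and record three consequences.

\begin{ex}
Let $c = 1$, write $x$ for the variable of $R$, and consider
\[
\M_n = \bigoplus_{k=1}^n \Pb_n/(x_{1,1}^2,\ldots,x_{1,k-1}^2) ,
\]
where $\eps_*$ maps summand $k$ to summand $\eps(k)$. This $\OI$-module is generated by $1 \in \M_1$, and one can take $W = \{(x^2, y)\}$. Then $J = (x^2)$ and $W_W = \{(y)\}$. No word with a marked letter avoids $W_W$, whereas all words without marked letters avoid both $W$ and $W_W$. Since $h_{1,\emptyset} + h_{1,W} = (1-t)^{-1}$, Equation \eqref{eq:solved} becomes
\[
\bigl(1 - s(1+t)\bigr) \, H_{1,W} = \frac{s}{1-t} \cdot \frac{1-t}{1-t-s} .
\]
Therefore $H_{\M} = s/[(1 - s(1+t))(1-t-s)]$.
\end{ex}

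The example that shows optimality in the next result is taken from \cite[Example 7.3]{NR} (see also \cite[Remark 4.11]{N}).

\begin{cor}
\label{cor:factors}
Let $\M$ range over the modules in Theorem \ref{thm:main}, and write each $H_{\M}$ in lowest terms over $\Q[s,t]$. Up to scalars, the irreducible factors involving $s$ that occur in the denominators are exactly the polynomials $(1-t)^D - s f(t)$, where $D$ and $f$ come from a proper homogeneous ideal $J$ of $R$ as in \eqref{eq:hilbert}.
\end{cor}

\begin{proof}
Each of these polynomials is irreducible, since it has degree one in $s$ and its two coefficients are coprime. By Theorem \ref{thm:refined}, no other factor involving $s$ occurs. Conversely, given $J$, the rings $\M_n = (R/J)^{\otimes n}$ form an $\FI$-module generated by $1 \in \M_0$. Its series is $\sum_n s^n H_{R/J}(t)^n = (1-t)^D/[(1-t)^D - s f(t)]$.
\end{proof}

The remaining two statements are \cite[Corollary 5.13]{N} and \cite[Theorem 1.2]{N}.

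\begin{cor}
If $c = 1$, then each factor $(1-t)^{c_j} - s f_j(t)$ in Theorem \ref{thm:main} may be taken to be $1 - t - s$ or $1 - s(1 + t + \cdots + t^{e})$ for some $e \ge 0$.
\end{cor}

\begin{proof}
The proper monomial ideals of $K[x_1]$ are $0$ and the ideals $(x_1^{e+1})$.
\end{proof}

\begin{cor}
Let $\M$ be a finitely generated graded $\OI$- or $\FI$-module over $\Pb$, and fix $j \in \Z$. Then $\dim_K [\M_n]_j$ agrees with a polynomial in $\Q[n]$ for all large $n$.
\end{cor}

\begin{proof}
After a degree shift, we may assume $H_{\M} \in \cR$. Put $B = \Z[s,(1-s)^{-1}]$. For a proper monomial ideal $J$, the series $1 - s H_{R/J}(t) \in B[[t]]$ has constant term $1 - s$, so it is a unit of $B[[t]]$. Hence $\cR \subseteq B[[t]]$, and so $\sum_n \dim_K [\M_n]_j \, s^n \in B$. The coefficients of any element of $B$ are eventually polynomial in $n$.
\end{proof}


\section{Concluding Remarks}
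\label{sec:remarks}

In \cite{KLS} and \cite[Section 3]{N}, a column is spelled out one variable at a time so that the alphabet is finite. An automaton must then keep track of its progress within a column. This creates cycles through several states, which obscure the factorization of the denominator. When a column is a single letter, the only cycles are the loops $(d,W) \to (d,W)$ in \eqref{eq:recursion}. The price is an infinite alphabet, and Hilbert's theorem for $R$ takes care of the resulting infinite sums.

Equation \eqref{eq:recursion} plays the role of \cite[Proposition 4.1]{N}, with marked and unmarked first letters corresponding to the two summands of the decomposition given there. In \cite{N}, the new submodule of the original free module is again generated in the original width. A separate measure of size is then needed to see that the induction terminates and to recognize when the module reproduces itself. Here the forbidden words are allowed to become shorter, so their total length settles both points.

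Finally, the ideals in Theorem \ref{thm:refined} can be named in advance. Every letter occurring in $W_T$ also occurs in $W$. Hence the induction only meets ideals $J$ that are generated by unmarked letters of words in the initial set $W$. Once $W$ is known, Equation \eqref{eq:solved} computes $H_{d,W}$ in finitely many steps from Hilbert series of monomial ideals in $c$ variables.


\end{document}
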